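\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B_2^1}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof for the Brandt ai-semiring]
{A short proof that the additively idempotent semiring $B_2^1$ is inherently nonfinitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ren, Yue and
Zhou that the Brandt ai-semiring $B_2^1$ is inherently nonfinitely
based. For each $n$, all $n$-variable identities of $B_2^1$ are shown
to hold in an infinite ai-semiring with at most $(n+2)^2$ generators.
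The earlier bound was $(6n+8)^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By an \emph{ai-semiring} (additively idempotent semiring) we mean a
semigroup $(S,\cdot)$ with a semilattice operation $+$ over which
multiplication distributes on the left and on the right. Identities
and varieties are taken in the signature $\{+,\cdot\}$, without
constants.

A variety is \emph{locally finite} if its finitely generated members
are finite. A finite algebra is called \emph{inherently nonfinitely
based} if no locally finite variety containing it has a finite
identity basis. The first finite semigroups with this property were
found by Sapir~\cite{Sapir1987}. For semirings, the property was
studied by Dolinka~\cite{Dolinka2009}.

The Brandt monoid $B_2^1$ consists of the zero matrix, the identity
matrix and the four matrix units of size $2\times2$.
Perkins~\cite{Perkins1969} showed that it is nonfinitely based, and
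Sapir~\cite{Sapir1987} that it is inherently so. Taking the entrywise
minimum as addition turns it into an ai-semiring $\B$, which is
nonfinitely based by results of Volkov~\cite{Volkov2021} and of
Jackson, Ren and Zhao~\cite{JRZ2022}. The latter authors asked whether
$\B$ is inherently nonfinitely based. Ren, Yue and Zhou~\cite{RYZ}
proved that it is, by finding for each $n$ an infinite ai-semiring with
at most $(6n+8)^2$ generators that satisfies the $n$-variable
identities of $\B$. In~\cite{RYZgeneral} they treat all ai-semirings
for which the Zimin words are minimal; see also Shao and
Yue~\cite{ShaoYue}. The proofs in~\cite{RYZ,RYZgeneral} rest on a
combinatorial theorem of Sapir about Zimin words, quoted
from~\cite[Proposition~2.5]{ADV2012}. To apply it to $\B$, they need
the minimality of Zimin words~\cite{DGV}, an analysis of semigroup
derivations, a recurrence property and a reduction to prefix codes.

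We prove the theorem for $\B$ without any of these ingredients, and
with $(n+2)^2$ generators. The proof is an induction on the length of
a word and quotes no earlier result. Its step rests on one observation:
a walk in a directed graph is determined by its endpoints and by what
remains after one non-loop edge is deleted. Since we compute with the
matrices of $\B$, we do not reprove the more general criterion
of~\cite{RYZgeneral}.

Several ideas are borrowed. The infinite word is
Sapir's~\cite{Sapir1987,ADV2012}, with shorter blocks. Flat semirings
of words appear in~\cite{JRZ2022}, and the one built on Sapir's word is
the example used in~\cite{RYZ}. Desubstituting at a position where no
image of a variable ends is a familiar method in pattern
avoidance~\cite{Sapir1987,BMT1989}. Lemma~\ref{lem:deletion} adapts the
deletion of free letters~\cite{BEM1979,Zimin1982}, and similar
evaluations show that Zimin words are isoterms for
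$B_2^1$~\cite{Sapir1987}. Our contribution is to run the induction
directly on an identity of $\B$, with all its summands at once.

We write $\Id_{\le n}(\B)$ for the set of identities of $\B$ in which
at most $n$ variables occur. The main theorem is
Theorem~\ref{thm:main}, in the last section.

\section{Preliminaries and a deletion lemma}\label{sec:preliminaries}

The free monoid and the free semigroup on a set $Y$ are denoted by
$Y^*$ and $Y^+$. A \emph{factor} of a finite or infinite word is a
finite, possibly empty, block of consecutive letters. A
\emph{morphism} is a monoid homomorphism, so it may erase letters.

We regard the elements of $\B$ as binary relations on $\{1,2\}$: the
empty relation $0$, the identity relation $1$, and the four relations
$E_{ij}=\{(i,j)\}$. Multiplication is composition from left to right,
and addition is intersection. For $s,t\in Y^*$, write
\[
 s\preccurlyeq t
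 \quad\Longleftrightarrow\quad
 \varphi(t)\subseteq\varphi(s)
 \text{ for every morphism }\varphi:Y^*\to B_2^1.
\]
This relation is preserved by morphisms of free monoids, and in
particular by deleting all occurrences of a letter.

By distributivity, every identity is equivalent in ai-semirings to one
of the form
\begin{equation}\label{eq:identity}
 u_1+\cdots+u_k\approx v_1+\cdots+v_l,
\end{equation}
where the $u_i$ and $v_j$ are nonempty words in the same variables as
before. If~\eqref{eq:identity} holds in $\B$, then every variable
occurring on one side also occurs on the other. Otherwise, assigning
$0$ to that variable and $1$ to the others would give $0=1$.

In the next lemma, loops and parallel edges are allowed, and the empty
word is a walk from each vertex to itself.

\begin{lemma}\label{lem:deletion}
Let $Y$ be the edge set of a directed graph with vertices $1,2$, and
let $a\in Y$ not be a loop. Suppose that $s,t\in Y^*$, that $t$ is a
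walk, and that $s\preccurlyeq t$. If $s$ and $t$ become equal when $a$
is deleted, then $s=t$.
\end{lemma}

\begin{proof}
Send each edge from $i$ to $j$ to $E_{ij}$. The value of a word then
contains $(i,j)$ exactly when the word is a walk from $i$ to $j$.
Hence $s$ and $t$ are walks with the same initial vertex and the same
final vertex.

These two vertices and the sequence of edges other than $a$ determine
a walk. Indeed, they determine the vertices at both ends of each gap
before, between and after those edges. As $a$ is not a loop, the gap is
empty if these vertices coincide, and holds a single $a$ if they
differ.
\end{proof}

\section{Sapir's word and its flat semiring}\label{sec:word}

From now on, fix $n\ge1$ and set $r=n+2$. Let
$A=\{a_{ij}:1\le i,j\le r\}$, and call $j$ the \emph{column} of
$a_{ij}$. Consider the morphism $\gamma:A^*\to A^*$ given by
\[
 \gamma(a_{ij})=a_{i1}a_{j2}a_{i3}a_{j4}\cdots
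 \qquad(r\text{ letters}).
\]
Thus the $q$th letter of $\gamma(a_{ij})$ is $a_{iq}$ for odd $q$ and
$a_{jq}$ for even $q$. Since $\gamma(a_{11})$ begins with $a_{11}$, the
words $\gamma^m(a_{11})$ are prefixes of an infinite word
\begin{equation}\label{eq:fixed}
 W=b_1b_2b_3\cdots=\gamma(b_1)\gamma(b_2)\gamma(b_3)\cdots
 \qquad(b_m\in A).
\end{equation}

Let $L$ be the set of nonempty factors of $W$, and let
$T_n=L\cup\{0\}$ be the Rees quotient of $A^+$ by the ideal
$A^+\setminus L$. A product of elements of $L$ is therefore their
concatenation if this lies in $L$, and is $0$ otherwise. Give $T_n$ the
\emph{flat} addition: $x+x=x$, and $x+y=0$ for $x\ne y$.

\begin{lemma}\label{lem:flat}
The algebra $T_n$ is an infinite ai-semiring with at most $(n+2)^2$
generators.
\end{lemma}

\begin{proof}
Addition is the join in the order with greatest element $0$ in which
$L$ is an antichain. The law $x(y+z)=xy+xz$ is clear for $y=z$. For
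$y\ne z$ both sides are $0$, since cancellation in $A^+$ rules out
$xy=xz\ne0$. The other distributive law is symmetric. The set $L$ is
infinite, and the letters occurring in $W$ generate both $L$ and
$0=a_{11}+a_{12}$.
\end{proof}

\section{Marked words}\label{sec:marks}

Let $\bar A=\{\bar b:b\in A\}$ be a disjoint copy of $A$, whose
elements we call \emph{marks}. Let $\delta:(A\cup\bar A)^*\to A^*$ be
the morphism that erases the letters of $A$ and sends each $\bar b$ to
$b$.

Fix $p\in\{1,\ldots,r-1\}$. A two-letter word with columns $p,p+1$ is
a factor of $\gamma(b)$ for exactly one $b\in A$, because one of its
letters gives the first index of $b$ and the other gives the second.
For a finite or infinite word $w$ over $A$, let $\mu_p(w)$ be the
result of inserting the corresponding mark $\bar b$ into the middle of
every such two-letter factor of $w$. For example, if $r=4$, then
\[
 \mu_2(\gamma(a_{ij}))=a_{i1}a_{j2}\,\bar a_{ij}\,a_{i3}a_{j4}.
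\]

By~\eqref{eq:fixed}, the word $\mu_p(W)$ is the product of the
\emph{blocks} $\mu_p(\gamma(b_m))$. The $m$th block has exactly one
mark, namely $\bar b_m$, placed between columns $p$ and $p+1$. Hence
$\delta(\mu_p(W))=W$.

If $w\in L$, then $\mu_p(w)$ is a factor of $\mu_p(W)$. It has at most
$|w|-1$ marks, since marks are inserted only between letters.
Therefore
\begin{equation}\label{eq:shorter}
 w\in L\quad\Longrightarrow\quad
 \delta(\mu_p(w))\text{ is a factor of $W$ shorter than $w$}.
\end{equation}

\begin{lemma}\label{lem:marks}
Let $t$ be a factor of $\mu_p(W)$, and let $s\in(A\cup\bar A)^*$. If
$s\preccurlyeq t$ and $\delta(s)=\delta(t)$, then $s=t$.
\end{lemma}

\begin{proof}
Suppose that $s\ne t$. Delete the letters of $A$ one at a time from
$s$, $t$ and $\mu_p(W)$, taking the columns in the order
\[
 p+1,\ p+2,\ \ldots,\ r,\quad p,\ p-1,\ \ldots,\ 1.
\]
We keep the same names for the shortened words. At every stage
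$s\preccurlyeq t$, and $t$ is a factor of $\mu_p(W)$. It is enough to
show that $s$ and $t$ stay distinct: at the end they consist of marks
only, so this contradicts $\delta(s)=\delta(t)$.

Let $a$ be the next letter to be deleted. A block containing $a$
contains it once. By the order of deletion, $a$ now stands next to the
mark of that block, on the right if the column of $a$ exceeds $p$ and
on the left otherwise. In the first case, make $a$ an edge from $2$ to
$1$, and make $\bar b$ an edge from $1$ to $2$ whenever $a$ occurs in
$\gamma(b)$. In the second case, reverse these edges. Make all other
letters of $A\cup\bar A$ loops at $1$. Every block is then a walk from
$1$ to $1$, so $t$ is a walk. By Lemma~\ref{lem:deletion}, deleting $a$
leaves $s$ and $t$ distinct.
\end{proof}

\section{Transfer of identities and the main theorem}\label{sec:main}

\begin{proposition}\label{prop:transfer}
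Suppose that~\eqref{eq:identity} holds in $\B$ and that its set $X$ of
variables has at most $n$ elements. Let $h:X^*\to A^*$ be a morphism
sending all the $u_i$ to the same factor $w$ of $W$. Then $h(v_j)=w$
for every $j$.
\end{proposition}

\begin{proof}
We use induction on $|w|$, for all morphisms $h$ at once. Every
variable occurs in some $u_i$. So if $w$ is empty, then $h$ erases
every variable and the assertion holds.

Let $w$ be nonempty. As $|X|\le n<r-1$, there is a
$p\in\{1,\ldots,r-1\}$ such that no $h(x)$, $x\in X$, ends with a
letter of column $p$. Then $\mu_p$ never inserts a mark at the boundary
between two images of variables, so $g=\mu_p\circ h$ is a morphism.

Fix $j$, and put $s=g(v_j)$ and $t=\mu_p(w)$. We have $g(u_i)=t$ for
all $i$. For any morphism $\varphi:(A\cup\bar A)^*\to B_2^1$,
evaluating~\eqref{eq:identity} under $\varphi\circ g$ gives
\[
 \varphi(t)=\varphi(g(v_1))\cap\cdots\cap\varphi(g(v_l))
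 \subseteq\varphi(s).
\]
Thus $s\preccurlyeq t$. The morphism $\delta\circ g$ sends every $u_i$
to $\delta(t)$, which by~\eqref{eq:shorter} is a factor of $W$ shorter
than $w$. The induction hypothesis gives $\delta(s)=\delta(t)$. Now
$s=t$ by Lemma~\ref{lem:marks}, and erasing the marks yields
$h(v_j)=w$.
\end{proof}

\begin{theorem}\label{thm:main}
For each $n\ge1$, the infinite ai-semiring $T_n$ has a generating set
of size at most $(n+2)^2<(6n+8)^2$ and satisfies $\Id_{\le n}(\B)$.
Hence $\B$ is inherently nonfinitely based.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flat}, the first assertion reduces to checking that
$T_n$ satisfies each identity in $\Id_{\le n}(\B)$ of the
form~\eqref{eq:identity}. Take an assignment in $T_n$ under which the
two sides are not both $0$. By symmetry, assume that the left side has
value $w\in L$. Since addition is flat, every $u_i$ has value $w$.
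Each variable occurs in some $u_i$, so its value lies in $L$. These
values define a morphism $h:X^*\to A^*$ with $h(u_i)=w$ for all $i$.
Proposition~\ref{prop:transfer} gives $h(v_j)=w$ for all $j$. Thus
every $v_j$ has value $w$ in $T_n$, and so does the right side.

Now let $\mathcal V$ be a finitely based variety containing $\B$. A
finite basis of $\mathcal V$ lies in $\Id_{\le n}(\B)$ for some $n$.
Then $\mathcal V$ contains the infinite, finitely generated algebra
$T_n$, and so is not locally finite.
\end{proof}

\end{document}
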